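# Training deep neural networks in polynomial time outside the kernel regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field limits describe how a wide deep neural network (DNN) learns features, but they do not say whether training succeeds.

This article proves global convergence for fully connected networks with any fixed number $L$ of hidden layers, in the mean-field scaling and from Gaussian initialization. The width need only be linear in the sample size. The activation is smooth and leaky. The inputs are linearly independent, which a frozen layer of random features ensures.

The main step is an inequality that bounds the loss by its gradient and its negative curvature. Its constant depends neither on the width $N$ nor on how large the weights have grown. We then add an arbitrarily weak penalty on the distance to initialization, which under the maximal update initialization may vanish up to distance of order $\sqrt N$. With this penalty, gradient flow drives the loss to zero from almost every nearby starting point. Gradient descent with random perturbations of size $r$ reaches loss $\varepsilon$ in time polynomial in the problem parameters, $1/\varepsilon$ and $\log(1/r)$. No convergence or boundedness of the trajectory is assumed.

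**Keywords:** deep neural networks; feature learning; global convergence; strict saddles.

## 1. Introduction

Does gradient descent on a deep network find a global minimum, and how long does it take? Araújo, Oliveira and Yukimura [3] raise these questions at the start of their work on mean-field limits of DNNs. Their theorems concern bounded time intervals, and they leave long-term behavior as an open problem.

Satisfactory answers exist in the *kernel regime*, where the network stays close to its linearization. In the mean-field scaling the hidden features move by amounts of order one. For fully trained deep networks in this scaling, the available global convergence theorems assume that training converges, and they give no running time.

The goal of this paper is to give answers in the mean-field scaling without that assumption. The idea is that gradients have low rank, so training leaves most of each random weight matrix intact. The intact part creates negative curvature whenever some training example is badly fitted.

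Section 2 reviews earlier work. Section 3 defines the network and its training, and Section 4 describes the mechanism. The theorems are stated in Section 5. Their proofs are outlined in Section 6 and given in Sections 7 to 10. Section 11 lists what remains open.

**Notation.** We write $|\cdot|$ for the Euclidean norm (the Frobenius norm, for matrices) and $\|\cdot\|$ for the operator norm. The $c$-th coordinate of a vector $v$ is $v(c)$. The set of integers from $i$ to $j$ is $[i:j]$.

## 2. Background and related work

### 2.1. The kernel regime

Very wide networks with suitably scaled outputs can be trained to zero loss in polynomial time [2, 13]. The proofs show that the tangent kernel remains well conditioned because the weights move little. Nguyen and Mondelli [24] reduce the width for smooth leaky activations, and Chatterjee [6] treats linearly independent inputs. Both use conditions on the initialization that confine the trajectory to a region where a gradient inequality holds.

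### 2.2. Mean-field limits and long-term behavior

For one hidden layer, Mei, Montanari and Nguyen [21] prove global convergence of the noisy mean-field dynamics. Chizat and Bach [9] show that the noiseless dynamics reaches a global minimum if it converges; see [25] for a recent extension.

For deep networks with i.i.d. weights of order one, the neurons of a middle layer become identical in the limit [3, 22]. Nguyen and Pham [22] avoid this by correlating the initial weights, and prove global optimality under convergence assumptions. Yang and Hu [30] avoid it by enlarging the initial hidden weights, which gives the *maximal update parametrization* (μP). In the μP limit, Chen, Yang, Zhao and Gu [8] show that features stay linearly independent. They deduce that the loss is minimal if the weights stop changing after finitely many steps. Chen, Vanden-Eijnden and Bruna [7] obtain a rate when a single hidden layer is trained.

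### 2.3. Our contribution

We work at finite width and train all layers. Theorem 5.4 is a deterministic inequality between the loss, its gradient and its Hessian. Theorem 5.5 applies it to the plain gradient flow. Theorems 5.6 and 5.7 give unconditional convergence and a polynomial running time once a weak penalty keeps the weights from escaping to infinity. The results cover μP and the initialization scale of [3].

### 2.4. Additional background

With linearly independent inputs, critical points whose weight matrices have full rank are global minima [23]. Training need not preserve this rank condition.

Second-order arguments are known for linear networks [17], quadratic activations [12, 14] and residual networks [26]. We borrow from [17, 26] the idea of perturbing an early and a late layer together. Random second-order directions appear in [5]. Low rank at critical points of a penalized loss is exploited in [15] for linearized fine-tuning. Weight decay toward the initial weights is a standard regularizer [20]. Our saddle escape argument is that of Jin, Ge, Netrapalli, Kakade and Jordan [16].

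## 3. Setup for rigorous results

### 3.1. The network and its loss

The data are $(x_i,y_i)\in\mathbb R^{d_X}\times\mathbb R^{d_Y}$ for $i\in[1:n]$. The network has $L\ge1$ hidden layers of $N$ neurons. Its weights are
$$\theta=(W^{(0)},\dots,W^{(L)})\in\mathbb R^P,$$
where $W^{(0)}$ is $N\times d_X$, $W^{(L)}$ is $d_Y\times N$, and the *hidden matrices* $W^{(1)},\dots,W^{(L-1)}$ are $N\times N$.

Given an activation $\sigma:\mathbb R\to\mathbb R$, set $z_i^{(0)}=x_i$ and
$$h_i^{(\ell+1)}=W^{(\ell)}z_i^{(\ell)}\quad(0\le\ell\le L),\qquad z_i^{(\ell)}(c)=\frac{\sigma\big(\sqrt N\,h_i^{(\ell)}(c)\big)}{\sqrt N}\quad(1\le\ell\le L).$$
The numbers $\sqrt N\,h_i^{(\ell)}(c)$ with $\ell\le L$ are the *preactivations*. The output is $\hat y_i=h_i^{(L+1)}$ and the loss is
$$\mathcal L(\theta)=\frac12\sum_{i=1}^n|\hat y_i-y_i|^2 .$$

**Remark 3.1 (Scaling).** Multiply $W^{(0)}$ and $W^{(L)}$ by $\sqrt N$ and the hidden matrices by $N$. In these variables each neuron beyond the first layer averages over the previous layer. Euclidean gradient descent in $\theta$ becomes descent with the mean-field learning rates $N,N^2,\dots,N^2,N$.

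Suppose the outer matrices start with i.i.d. $\mathcal N(0,1/N)$ entries, and the hidden ones with i.i.d. Gaussian entries of variance $\gamma^2/N$. Centered entries with $\gamma=1$ give μP. The choice $\gamma=N^{-1/2}$ gives the scale of [3].

### 3.2. The backpropagation equations

Let $D_i^{(\ell)}$ be the diagonal matrix with entries $\sigma'(\sqrt N h_i^{(\ell)}(c))$. Define
$$\delta_i^{(L+1)}=\hat y_i-y_i,\qquad b_i^{(\ell)}=W^{(\ell)\top}\delta_i^{(\ell+1)},\qquad \delta_i^{(\ell)}=D_i^{(\ell)}b_i^{(\ell)}\quad(1\le\ell\le L).$$
The chain rule gives
$$\nabla_{W^{(\ell)}}\mathcal L=\sum_{i=1}^n\delta_i^{(\ell+1)}z_i^{(\ell)\top}.\tag{3.1}$$
In particular, every block of $\nabla\mathcal L$ has rank at most $n$.

### 3.3. Training

Let $\theta_*$ be the initial weights and write $\Delta=\theta-\theta_*$. Fix once and for all a nondecreasing, piecewise polynomial $C^2$ function $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $s_0\ge0$, define the penalty
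$$\Psi(\theta)=\frac12\int_0^{|\Delta|^2}\chi(s-s_0)\,ds .$$
If $s_0=0$, then $\Psi=|\Delta|^2/2$, which is weight decay toward the initialization. If $s_0>1$, then $\Psi$ vanishes on the ball $|\Delta|^2\le s_0-1$. With $\chi$ and $\chi'$ evaluated at $|\Delta|^2-s_0$, we have
$$|\Delta|^2-s_0\le2\Psi\le|\Delta|^2,\qquad\nabla\Psi=\chi\Delta,\qquad\nabla^2\Psi=\chi I+2\chi'\Delta\Delta^\top.\tag{3.2}$$

For $\lambda\in(0,1]$ we consider the two objectives
$$F=\mathcal L+\lambda\Psi,\qquad G=\mathcal L\cdot(1+\lambda\Psi).$$
In $G$ the strength of the penalty is proportional to the current loss.

The *gradient flow* of a function $f$ is $\dot\theta_t=-\nabla f(\theta_t)$. *Perturbed gradient descent* with parameters $(r,\eta,K)$ starts at $\theta_*$ and runs in epochs. Each epoch adds an independent uniform vector from the ball of radius $r$, and then takes $K$ steps $\theta\leftarrow\theta-\eta\nabla F(\theta)$.

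## 4. A picture of the weights during training

The next definition expresses that a matrix is well conditioned apart from a few directions.

**Definition 4.1 (Regular matrices).** Let $0<a\le1\le A$. An $N\times N$ matrix $W$ is *$(a,A,j)$-regular* if there is a subspace $E$ of codimension at most $j$ such that
$$a|v|\le|Wv|\le A|v|\qquad\text{for all }v\in E .$$

Nothing is required outside $E$. The matrix may be singular there, or arbitrarily large. The following picture motivates the proofs.

- A Gaussian matrix is regular. It remains so after any change of rank at most $n$, and after any change of norm at most a small multiple of $\sqrt N$.
- At a critical point of $F$ or $G$ with positive loss, the change from initialization is of one of these two kinds.
- Through regular matrices we can send a signal from the first layer to any later one. The signal can be confined to one example and kept orthogonal to all features.
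- A later layer can read this signal and use it to correct the error. The gain is bilinear, so it produces negative curvature.
- The nonlinearity may work against this gain. But a random signal is spread over many neurons, so that effect is bounded by the backpropagated errors. We read the signal at the layer where the error is largest.

## 5. Statement of rigorous results

### 5.1. Technical assumptions

**Assumption 5.1 (Data and width).** The inputs $x_1,\dots,x_n$ are linearly independent, and
$$N\ge16L(n+d_Y).$$
We let $\kappa$ be the minimum of $1$ and the smallest eigenvalue of $(\langle x_i,x_j\rangle)_{i,j}$. We set $k=\lfloor N/(16L)\rfloor$, so that $k\ge n+d_Y$.

The labels are arbitrary. As in [3], one may first pass the inputs through a frozen layer of random features, and this removes the restriction $n\le d_X$. Indeed, let the raw inputs be pairwise non-parallel unit vectors, and let $\sigma$ be analytic and not a polynomial. The functions $w\mapsto\sigma(\langle w,x_i\rangle)$ are then linearly independent [13, Lemma F.1]. So an $n\times n$ minor of the feature matrix is a nonzero analytic function of the frozen weights. Hence $n$ Gaussian units almost surely give independent features.

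**Assumption 5.2 (Initialization).** The hidden matrices of $\theta_*$ are $(a,A,k)$-regular. We set $\rho=a\sqrt k/2$.

Orthogonal matrices satisfy this with $a=A=1$. By Lemma 7.1, the Gaussian matrices of Remark 3.1 satisfy it with probability at least $1-2L\exp(-N/(2^{17}L^2))$, with
$$a=\min\{1,\gamma/(256L)\},\qquad A=\max\{1,3\gamma\}.$$
For μP at fixed depth, $\rho$ is therefore of order $\sqrt N$.

**Assumption 5.3 (Smooth leaky activation).** The function $\sigma$ is real-analytic and $\sigma'''$ is bounded. There are $\alpha\in(0,1]$ and $\beta\ge1$ such that
$$\alpha\le\sigma'\le1,\qquad|\sigma''|\le\beta\sigma'.\tag{5.1}$$

Examples are $\alpha t+(1-\alpha)\log(1+e^t)$ and $\alpha t+(1-\alpha)\tanh t$.

### 5.2. Main theorems

Define
$$\Gamma(a,A)=\frac{4\beta L}{\sqrt\kappa}\left(\frac{A}{\alpha a}\right)^{2L}.$$

**Theorem 5.4 (Curvature inequality; proof in Section 8).** *Make Assumption 5.1 and let $\sigma$ be $C^2$. Let $\theta$ be any point whose hidden matrices are $(a,A,3k)$-regular, and suppose that (5.1) holds at its preactivations. If $\mu\ge0$ and $\nabla^2\mathcal L(\theta)$ has at most $N/4$ eigenvalues below $-\mu$, then*
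$$\sqrt{\frac{2\mathcal L(\theta)}{n}}\;\le\;\Gamma(a,A)\left(\mu+\sqrt{\mu\,|\nabla\mathcal L(\theta)|}\right).$$

Thus every such critical point with positive loss is a strict saddle with more than $N/4$ unstable directions. The constant does not involve $N$, the labels or the norms of the weights.

The first consequence concerns the unmodified flow. It includes the tanh, logistic and softplus activations.

**Theorem 5.5 (Plain gradient flow; proof in Section 9).** *Make Assumption 5.1 and let $\sigma$ be real-analytic with $0<\sigma'\le1$. For Lebesgue-almost every $\theta_*$ satisfying Assumption 5.2, the gradient flow of $\mathcal L$ from $\theta_*$ has one of the following two properties.*

1. *It converges to a point of zero loss.*
2. *It leaves the closed ball of radius $\rho$ around $\theta_*$. This cannot happen before time $\rho^2/\mathcal L(\theta_*)$.*

The penalty removes the second alternative. From now on, fix any $s_0\in[0,\rho^2]$ and put
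$$\Gamma_*=\Gamma(a/2,2A),\qquad\bar F=1+\max_{|\theta-\theta_*|\le1}\mathcal L(\theta),$$
$$R=\sqrt{s_0+2\bar F/\lambda},\qquad\varepsilon_\lambda=8n\Gamma_*^2(1+R)\lambda^2 .$$
Note that $\varepsilon_\lambda=O(\lambda^{3/2})$ as $\lambda\to0$.

**Theorem 5.6 (Global convergence without noise; proof in Section 9).** *Make Assumptions 5.1 to 5.3. The following hold for Lebesgue-almost every starting point $\theta_0$ with $|\theta_0-\theta_*|\le1$.*

1. *The gradient flow of $F$ converges to a point with $\mathcal L\le\varepsilon_\lambda$.*
2. *If $\lambda^{3/4}\,\Gamma_*(3+s_0^{1/4})\sqrt{n\bar F}<1$, then $\mathcal L(\theta_t)\to0$ along the gradient flow of $G$.*

**Theorem 5.7 (Polynomial running time; proof in Section 10).** *Make Assumptions 5.1 to 5.3. Let $M\ge2$ be an upper bound for*
$$N,\quad d_X,\quad1/\lambda,\quad1/\kappa,\quad1/a,\quad A,\quad\max_i|x_i|,\quad\max_i|y_i|,\quad\max_\ell\|W_*^{(\ell)}\| .$$
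*There is an exponent $q$, depending only on $L$ and $\sigma$, with the following property. For every $r\in(0,M^{-q}]$ there are $\eta$ and $K$ such that, with probability at least $1-\sqrt r$, perturbed gradient descent reaches a point with $\mathcal L\le\varepsilon_\lambda$ within*
$$M^q\log^4(1/r)$$
*gradient steps.*

The quantities $\Gamma_*$, $\bar F$ and $s_0$ are polynomially bounded in the entries of this list other than $1/\lambda$. Hence any target loss $\varepsilon$ is reached in time polynomial in those entries and $1/\varepsilon$. The perturbations may be exponentially small at polynomial cost.

**Remark 5.8 (Feature learning).** Take μP, fixed data and $s_0=\rho^2$. With high probability, the flows of $F$ and $G$ then coincide with the flow of $\mathcal L$ up to a time of order $N$. On bounded time intervals and at large width, they are therefore exactly the standard μP dynamics, in which features move by order one [30].

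**Remark 5.9 (Two hypotheses that are needed).** Theorem 5.4 fails without linear independence. Let $\sigma$ be odd, $\sum_iy_ix_i^\top=0$ and $W^{(0)}=0$. After a perturbation $\xi$ of the weights, the outputs are $T(\xi)x_i+O(|\xi|^3)$ for a matrix $T(\xi)=O(|\xi|)$. So the gradient vanishes and the Hessian is nonnegative, although the loss is $\frac12\sum_i|y_i|^2$.

It also matters that the penalty is centered at $\theta_*$. If $L\ge2$ and $\sigma(0)=0$, the outputs are $O(|\theta|^3)$ near the origin. The origin is then a strict local minimum of $\mathcal L+\lambda|\theta|^2/2$.

### 5.3. More comments on related results

Unlike [8, 22], Theorems 5.6 and 5.7 assume nothing about the trajectory. Unlike [2, 6, 13, 24], they use no lower bound on the tangent kernel. The required width does not depend on the labels, on $\kappa$ or on the accuracy.

Two recent papers also go beyond small weight movements. Wang [29] covers very general architectures, with convergence to a region of small gradient. Tsipory, Gaash, Harel, Srebro and Soudry [28] use Langevin noise to keep the tangent kernel well conditioned. For deep networks in the standard parametrization they need width $\tilde\Omega(n^3)$, and their noise creates a loss floor. Their activations and data need not satisfy our assumptions.

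We know of no earlier polynomial-time guarantee for fully trained nonlinear multilayer perceptrons of arbitrary depth in μP.

## 6. Proof overview

Section 7 shows that Gaussian matrices are regular and that regularity is stable.

Section 8 is the core of the paper. We build a subspace of perturbations of dimension at least $N/2$ on which the Hessian can be computed exactly. Averaging over this subspace gives Theorem 5.4.

In Section 9, we observe that stationarity forces the hidden matrices to be regular, however far the weights have traveled. So the penalized objectives have no bad second-order stationary points. Two classical facts on gradient flows, recalled in Appendix A, then give Theorems 5.5 and 5.6.

Section 10 makes the escape from saddles quantitative, using the derivative bounds of Appendix B.

## 7. Simple properties of regular matrices

**Lemma 7.1 (Gaussian matrices).** *Make Assumption 5.1. Let $W$ have i.i.d. Gaussian entries with any mean and with variance $\gamma^2/N$. With probability at least $1-2\exp(-N/(2^{17}L^2))$, there is a subspace of codimension at most $k$ on which*
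$$\frac{\gamma}{256L}|v|\le|Wv|\le3\gamma|v| .$$

*Proof.* Put $j=k-1$. Since $N\ge32L$, we have $j\ge N/(64L)$. Let $E$ consist of the vectors that are supported on the first $N-j$ coordinates and whose entries sum to zero. Its codimension is $k$, and the mean of $W$ annihilates it.

By [10, Theorem II.13], the singular values of a standard Gaussian $N\times(N-j)$ matrix lie in
$$\big[\sqrt N-\sqrt{N-j}-t,\ \sqrt N+\sqrt{N-j}+t\big]$$
with probability at least $1-2e^{-t^2/2}$. We have $\sqrt N-\sqrt{N-j}\ge j/(2\sqrt N)\ge\sqrt N/(128L)$. Take $t=\sqrt N/(256L)$ and multiply by $\gamma/\sqrt N$. ∎

**Lemma 7.2 (Stability).** *Let $W$ be $(a,A,k)$-regular, with $k\ge n$. If $\operatorname{rank}\Delta_1\le n$ and $|\Delta_2|\le a\sqrt k/2$, then $W+\Delta_1+\Delta_2$ is $(a/2,2A,3k)$-regular.*

*Proof.* At most $k$ singular values of $\Delta_2$ exceed $a/2$. So $|\Delta_2v|\le a|v|/2$ on a subspace of codimension at most $k$. Intersect this subspace with $\ker\Delta_1$ and with the subspace given by the regularity of $W$. The result has codimension at most $2k+n\le3k$. On it, $|(W+\Delta_1+\Delta_2)v|$ lies between $a|v|/2$ and $(A+a/2)|v|$. ∎

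## 8. The curvature inequality

*Proof of Theorem 5.4.* If the hypothesis holds for $\mu$, it holds for all larger values. By continuity we may therefore assume $\mu>0$. Let $\mathcal V\subset\mathbb R^P$ be the span of the eigenvectors of $\nabla^2\mathcal L(\theta)$ with eigenvalue at least $-\mu$. Its codimension is at most $N/4$, and
$$\langle\xi,\nabla^2\mathcal L(\theta)\xi\rangle\ge-\mu|\xi|^2\qquad(\xi\in\mathcal V).\tag{8.1}$$

**Step 1: choice of an example and a layer.** Let
$$m=\max\big\{|\delta_j^{(\ell+1)}|:\ j\in[1:n],\ \ell\in[1:L]\big\}.$$
The maximum includes the residuals, so $m\ge\sqrt{2\mathcal L/n}$. It suffices to bound $m$, and we may assume $m>0$. Choose $i$ and $p\in[1:L]$ with $|\delta_i^{(p+1)}|=m$, and put
$$e=\delta_i^{(p+1)}/m,\qquad\tau=m/\mu .$$

Let $x^*$ be the vector in the span of the inputs with $\langle x^*,x_i\rangle=1$ and $\langle x^*,x_j\rangle=0$ for $j\ne i$. Then $|x^*|^2$ is a diagonal entry of the inverse Gram matrix, so $|x^*|^2\le1/\kappa$. By (3.1), $\delta_i^{(1)}=(\nabla_{W^{(0)}}\mathcal L)\,x^*$. Hence
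$$g:=|\delta_i^{(1)}|\le|\nabla\mathcal L|/\sqrt\kappa.\tag{8.2}$$

**Step 2: a subspace of perturbations.** For $u\in\mathbb R^N$, define
$$v^{(1)}=u,\qquad w^{(\ell)}=D_i^{(\ell)}v^{(\ell)},\qquad v^{(\ell+1)}=W^{(\ell)}w^{(\ell)}\qquad(1\le\ell\le L).$$
Let $\xi=\xi(u)\in\mathbb R^P$ have the blocks
$$\xi^{(0)}=u\,x^{*\top},\qquad\xi^{(p)}=-\tau\,e\,w^{(p)\top},$$
and let its other blocks be zero. All these objects are linear in $u$.

Let $E^{(\ell)}$ be the subspace given by the regularity of $W^{(\ell)}$. Let $\mathcal U$ be the set of $u$ such that:

- (a) $w^{(\ell)}\in E^{(\ell)}$ for all $\ell\in[1:L-1]$;
- (b) $\langle w^{(p)},z_j^{(p)}\rangle=0$ for all $j\in[1:n]$;
- (c) $v^{(L+1)}=0$;
- (d) $\xi\in\mathcal V$.

The number of linear conditions is at most
$$3k(L-1)+n+d_Y+N/4\le3kL+N/4<N/2 .$$
So $N':=\dim\mathcal U\ge N/2$. By (a) and (5.1), every $u\in\mathcal U$ satisfies
$$|v^{(\ell)}|\le A^L|u|\quad(1\le\ell\le L),\qquad|w^{(p)}|\ge(\alpha a)^L|u|.\tag{8.3}$$

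**Step 3: the Hessian on this subspace.** Fix $u\in\mathcal U$ and move along the line $\theta+s\xi$.

For $j\ne i$ we have $\xi^{(0)}x_j=0$, and $\xi^{(p)}z_j^{(p)}=0$ by (b). So example $j$ is not affected at all.

For example $i$ we drop the subscript and use dots for derivatives at $s=0$. Condition (b) gives $\xi^{(p)}z^{(p)}=0$. By induction on $\ell$, it follows that $\dot h^{(\ell)}=v^{(\ell)}$ and $\dot z^{(\ell)}=w^{(\ell)}$. For the second derivatives, $\ddot h^{(1)}=0$ and
$$\ddot z^{(\ell)}=D^{(\ell)}\ddot h^{(\ell)}+\zeta^{(\ell)},\qquad\ddot h^{(\ell+1)}=W^{(\ell)}\ddot z^{(\ell)}+2\xi^{(\ell)}w^{(\ell)},$$
where
$$\zeta^{(\ell)}(c)=\sqrt N\,\sigma''\big(\sqrt Nh^{(\ell)}(c)\big)\,v^{(\ell)}(c)^2 .$$
Pairing with the backpropagated errors gives, for $1\le\ell\le L$,
$$\langle\delta^{(\ell+1)},\ddot h^{(\ell+1)}\rangle=\langle\delta^{(\ell)},\ddot h^{(\ell)}\rangle+\langle b^{(\ell)},\zeta^{(\ell)}\rangle+2\langle\delta^{(\ell+1)},\xi^{(\ell)}w^{(\ell)}\rangle .$$

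The second derivative of the loss along the line is $|v^{(L+1)}|^2+\langle\delta^{(L+1)},\ddot h^{(L+1)}\rangle$. The first term vanishes by (c). Summing the previous display over $\ell$ yields
$$\langle\xi,\nabla^2\mathcal L(\theta)\xi\rangle=\sum_{\ell=1}^L\langle b^{(\ell)},\zeta^{(\ell)}\rangle-2\tau m\,|w^{(p)}|^2.\tag{8.4}$$

**Step 4: averaging.** Let $u$ be a standard Gaussian vector in $\mathcal U$. By (8.3), each linear functional $u\mapsto v^{(\ell)}(c)$ has norm at most $A^L$ on $\mathcal U$. Therefore
$$\mathbb E\,v^{(\ell)}(c)^2\le A^{2L}\qquad\text{for every neuron }c .$$
By (5.1),
$$\big|b^{(\ell)}(c)\,\sigma''\big(\sqrt Nh^{(\ell)}(c)\big)\big|\le\beta\,|\delta^{(\ell)}(c)| .$$
These two bounds and the Cauchy–Schwarz inequality give
$$\mathbb E\,|\langle b^{(\ell)},\zeta^{(\ell)}\rangle|\le\beta A^{2L}\sqrt N\sum_c|\delta^{(\ell)}(c)|\le\beta A^{2L}N\,|\delta^{(\ell)}| .$$
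We have $|\delta^{(1)}|=g$, and $|\delta^{(\ell)}|\le m$ for $\ell\ge2$. Since $N\le2N'$, the sum in (8.4) has expectation at most $2\beta LA^{2L}(m+g)N'$.

Put $\Omega=\mathbb E|w^{(p)}|^2/N'$. Then $\Omega\ge(\alpha a)^{2L}$ by (8.3), and
$$\mathbb E|\xi|^2\le(1/\kappa+\tau^2\Omega)N' .$$
By (d), inequality (8.1) applies to $\xi$. Taking expectations in (8.1) and (8.4), we obtain
$$-\mu\left(1/\kappa+\tau^2\Omega\right)\le2\beta LA^{2L}(m+g)-2\tau m\Omega .$$

Substitute $\tau=m/\mu$ and set $C_1=2\beta L(A/(\alpha a))^{2L}$. Since $1/\Omega\le C_1$, the inequality becomes
$$m^2\le C_1\mu m+C_1\mu g+C_1\mu^2/\kappa .$$
It follows that
$$m\le C_1\mu+\sqrt{C_1\mu g}+\mu\sqrt{C_1/\kappa}.$$
Finally use (8.2) and $\Gamma(a,A)=2C_1/\sqrt\kappa$. ∎

**Remark 8.1 (Other losses).** Because of (c), the curvature of the loss as a function of the outputs never enters. The proof applies to any sum of $C^2$ functions of the individual outputs, such as cross-entropy. The left side of the inequality becomes $\max_i|\partial\mathcal L/\partial\hat y_i|$.

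## 9. Stationary points and gradient flows

Put $\varrho=\min\{1,\rho\}$. By (3.2),
$$F(\theta)\le\bar F\quad\Longrightarrow\quad|\Delta|\le R.\tag{9.1}$$

**Proposition 9.1 (Approximate stationary points of $F$).** *Make Assumptions 5.1 to 5.3. If*
$$F(\theta)\le\bar F,\qquad|\nabla F(\theta)|\le\lambda\varrho,\qquad\nabla^2F(\theta)\succeq-\lambda I,$$
*then $\mathcal L(\theta)\le\varepsilon_\lambda$.*

*Proof.* We first show that the hidden matrices of $\theta$ are $(a/2,2A,3k)$-regular. If $|\Delta|^2\le s_0$, then $|\Delta|\le\rho$ and Lemma 7.2 applies. Otherwise $\chi=1$ in (3.2), so
$$\Delta=-\nabla\mathcal L/\lambda+\nabla F/\lambda .$$
The blocks of the first term have rank at most $n$, by (3.1). The second term has norm at most $\rho$. So Lemma 7.2 applies again.

On $\Delta^\perp$ we have $\nabla^2\Psi\preceq I$, and hence $\nabla^2\mathcal L\succeq-2\lambda I$. Thus $\nabla^2\mathcal L$ has at most one eigenvalue below $-2\lambda$. Also $|\nabla\mathcal L|\le\lambda(1+R)$, by (3.2) and (9.1). Theorem 5.4 with $\mu=2\lambda$ gives
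$$\sqrt{2\mathcal L/n}\le\Gamma_*\lambda\big(2+\sqrt{2(1+R)}\big)\le4\Gamma_*\lambda\sqrt{1+R}.$$
Squaring gives the claim. ∎

*Proof of Theorem 5.5.* The bound on the exit time is (A.1). Suppose that the trajectory stays in the ball. By Fact A.1 it converges to a critical point $\theta$. By Fact A.2, $\nabla^2\mathcal L(\theta)\succeq0$ unless $\theta_*$ lies in a fixed null set.

By Lemma 7.2, the hidden matrices of $\theta$ are $(a/2,2A,3k)$-regular. There are finitely many preactivations and $\sigma'>0$, so (5.1) holds at them for some $\alpha$ and $\beta$. Theorem 5.4 with $\mu=0$ gives $\mathcal L(\theta)=0$. ∎

*Proof of Theorem 5.6.* For part 1, note that $F(\theta_0)\le\bar F$. The trajectory is bounded by (9.1). By Facts A.1 and A.2, for almost every $\theta_0$ it converges to a critical point of $F$ with nonnegative Hessian. Proposition 9.1 applies to that point.

For part 2, note that $\mathcal L\le G\le G(\theta_0)\le2\bar F$ along the trajectory. Suppose that $\limsup_t\mathcal L(\theta_t)>0$. Then $\Psi$ is bounded along a sequence of times tending to infinity, so the trajectory has an accumulation point. By Facts A.1 and A.2, for almost every such $\theta_0$ it converges to a point $\theta$ with
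$$\mathcal L(\theta)>0,\qquad\nabla G(\theta)=0,\qquad\nabla^2G(\theta)\succeq0 .$$
We show that this is impossible.

Put $\nu=\lambda\chi\mathcal L/(1+\lambda\Psi)$, evaluated at $\theta$. The first-order condition reads $\nabla\mathcal L=-\nu\Delta$. Either $|\Delta|^2\le s_0$, or $\nu>0$ and each block of $\Delta$ has rank at most $n$. In both cases the hidden matrices are $(a/2,2A,3k)$-regular.

Since $\nabla\Psi$ is parallel to $\Delta$, the quadratic form $\nabla^2G$ restricted to $\Delta^\perp$ equals $(1+\lambda\Psi)(\nabla^2\mathcal L+\nu I)$. So $\nabla^2\mathcal L$ has at most one eigenvalue below $-\nu$. Theorem 5.4 gives
$$\sqrt{2\mathcal L/n}\le\Gamma_*\nu\,\big(1+|\Delta|^{1/2}\big).$$
By (3.2),
$$|\Delta|^{1/2}\le s_0^{1/4}+(2\Psi)^{1/4}\le s_0^{1/4}+(2/\lambda)^{1/4}(1+\lambda\Psi).$$
Therefore
$$\sqrt{2\mathcal L/n}\le\Gamma_*\lambda^{3/4}\big(3+s_0^{1/4}\big)\,\mathcal L .$$
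Divide by $\sqrt{\mathcal L}$ and use $\mathcal L\le2\bar F$. This contradicts the condition on $\lambda$. ∎

## 10. From stationary points to polynomial time

We adapt the coupling argument of [16]. We give the details because $F$ is only locally smooth and we allow arbitrarily small perturbations.

Let $\Lambda\ge1$ bound the first three derivatives of $F$ on the ball $|\Delta|\le R+1$. Set
$$\eta=\frac1\Lambda,\qquad K=\left\lceil\frac{2\Lambda}{\lambda}\log\frac{4\sqrt P}{r^2}\right\rceil,\qquad\Phi=\frac{\varrho^2}{72K^3}.$$

If $F(\theta)\le\bar F$, then $|\Delta|\le R$ and a gradient step has length at most $1$. So the step stays where the bound $\Lambda$ is valid, and Taylor's formula gives
$$F\big(\theta-\eta\nabla F(\theta)\big)\le F(\theta)-\frac\eta2|\nabla F(\theta)|^2.\tag{10.1}$$

**Lemma 10.1 (One epoch).** *Suppose that $r\le1$ and $\Lambda r\le\Phi/2$. Let an epoch start at a point $\bar\theta$ with $F(\bar\theta)\le\bar F-1$ and $\mathcal L(\bar\theta)>\varepsilon_\lambda$. With probability at least $1-r/2$, the epoch lowers $F$ by at least $\Phi/2$.*

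*Proof.* Since $K\ge2\Lambda/\lambda$, the hypothesis implies $r\le1/(6K)$ and $\Lambda r\le\lambda\varrho/2$. The perturbation raises $F$ by at most $\Lambda r\le\Phi/2$, so (10.1) applies to all steps of the epoch.

Call a perturbation *stuck* if the $K$ steps that follow it lower $F$ by less than $\Phi$. It suffices to show that the perturbation is stuck with probability at most $r/2$. By Proposition 9.1, there are two cases.

*Case 1: $|\nabla F(\bar\theta)|>\lambda\varrho$.* After the perturbation, the gradient has norm at least $\lambda\varrho/2$. The first step lowers $F$ by at least $\lambda^2\varrho^2/(8\Lambda)\ge\Phi$. So no perturbation is stuck.

*Case 2: $H=\nabla^2F(\bar\theta)$ has smallest eigenvalue $-\omega<-\lambda$.* Let $e$ be a corresponding unit eigenvector and put $Q=1+\eta\omega$. Then $\|I-\eta H\|=Q$.

After a stuck perturbation, (10.1) and Cauchy–Schwarz show that the $K$ steps have total length at most $\sqrt{2\eta K\Phi}\le1/(6K)$. All iterates then lie within $1/(3K)$ of $\bar\theta$.

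Take two stuck perturbations that differ by $se$, where $s\in\mathbb R$. The difference $d_t$ of the resulting iterates satisfies
$$d_0=se,\qquad d_{t+1}=(I-\eta H)d_t+E_td_t,\qquad\|E_t\|\le\frac{\eta\Lambda}{3K}=\frac1{3K}.$$
We claim that $|d_t-Q^tse|\le Q^t|s|/2$ for all $t\le K$. If this holds at all earlier times, then
$$|d_t-Q^tse|\le\sum_{j<t}Q^{t-1-j}\cdot\frac1{3K}\cdot\frac32Q^j|s|\le\frac{Q^t|s|}2,$$
which proves the claim by induction.

It follows that $Q^K|s|/2\le|d_K|\le1$. On the other hand, $Q^K\ge e^{K\lambda/(2\Lambda)}\ge4\sqrt P/r^2$. Hence $|s|\le r^2/(2\sqrt P)$.

So the stuck perturbations meet each line parallel to $e$ in a set of length at most $r^2/(2\sqrt P)$. The volume of a $(P-1)$-dimensional ball of radius $r$ is at most $\sqrt P/r$ times that of the $P$-dimensional one. By Fubini's theorem, the probability of being stuck is at most $r/2$. ∎

*Proof of Theorem 5.7.* Initially $F(\theta_*)=\mathcal L(\theta_*)\le\bar F-1$. Let $J=\lceil2\bar F/\Phi\rceil$. Since $F\ge0$, the first $J$ epochs cannot all lower $F$ by $\Phi/2$. Apply Lemma 10.1 to successive epochs, assuming for now that $\Lambda r\le\Phi/2$. With probability at least $1-Jr/2$, one of the first $J$ epochs starts at a point with $\mathcal L\le\varepsilon_\lambda$.

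It remains to check the sizes of the parameters. Below, implicit constants depend only on $L$ and $\sigma$. We have $n,d_Y,s_0\le N$, as well as $P\le M^{O(1)}$ and $1/\varrho\le2M$. Lemma B.1 gives $\bar F\le M^{O(1)}$, and hence $R\le M^{O(1)}$. A second application lets us take $\Lambda\le M^{O(1)}$. For $r\le1/M$, it follows that
$$K\le M^{O(1)}\log(1/r),\qquad1/\Phi+J\le M^{O(1)}\log^3(1/r).$$

If $q$ is large enough, then $r\le M^{-q}$ implies both $\Lambda r\le\Phi/2$ and $Jr\le\sqrt r$. The number of steps is at most $JK\le M^q\log^4(1/r)$. ∎

## 11. Conclusion

A deep network can be trained globally without any control of its tangent kernel. It is enough that most of each hidden matrix stays well conditioned, and a penalty on the distance to initialization guarantees this at every stationary point that matters.

Several questions remain. We have not excluded the second alternative in Theorem 5.5, so unconditional convergence of the unpenalized flow is not proved here. Our running time is polynomial in $N$, with an exponent that depends on the depth. The curvature in Theorem 5.4 does not degrade with $N$, which suggests that a width-independent time may be attainable. Some perturbation is needed for polynomial time on general strict-saddle functions [11], but it may be unnecessary for these networks.

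Finally, Theorems 5.6 and 5.7 do not cover activations that saturate or have kinks, and all our results concern the training loss. It would be interesting to know what the second-order conditions imply about the learned features and the test error.

## Appendix A. Two facts on gradient flows

Let $f:\mathbb R^P\to[0,\infty)$ be $C^3$. Along its gradient flow, $\int_0^t|\dot\theta_s|^2ds\le f(\theta_0)$. Hence
$$|\theta_t-\theta_0|^2\le t\,f(\theta_0),\tag{A.1}$$
and the flow exists for all $t\ge0$.

**Fact A.1.** *If $f$ is subanalytic, every trajectory that has an accumulation point converges to a critical point.*

This is Łojasiewicz's convergence theorem. See [18] for the gradient inequality in this generality, and [1] for the deduction of convergence. It applies to $\mathcal L$, $F$ and $G$, because $\mathcal L$ is analytic and $\Psi$ is semialgebraic.

**Fact A.2.** *The starting points whose trajectory converges to a point where $\nabla^2f$ has a negative eigenvalue form a Lebesgue-null set.*

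This follows from the center-stable manifold theorem [27, Theorem III.7], applied to the time-one map. See [19] for the argument and [4] for its version for flows. The critical points need not be isolated.

## Appendix B. Estimates on Lipschitz constants

**Lemma B.1.** *Make Assumption 5.3. Let $B\ge2$ bound $|\sigma(0)|$, $\sup|\sigma''|$, $\sup|\sigma'''|$, all $|x_i|$ and $|y_i|$, and all $\|W^{(\ell)}\|$. Then $\mathcal L(\theta)\le2n(3B^2)^{2L+2}$. The first three derivatives of $F$ at $\theta$ have norm at most*
$$C\left(nN(3B^2)^{4L+4}+(1+|\Delta|)^3\right),$$
*where $C$ depends only on $\chi$.*

*Proof.* By polarization, it suffices to differentiate along a line $\theta+s\xi$ with $|\xi|=1$. Fix an example. Suppose that at some layer, for some $H\ge1$,
$$|h|\le H,\qquad|\partial_s^jh|\le N^{(j-1)/2}H^j\quad(j=1,2,3).$$
This holds at the first layer with $H=B^2$.

The chain rule and the inequality $\max_c|v(c)|\le|v|$ give
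$$|z|\le2BH,\qquad|\partial_sz|\le H,\qquad|\partial_s^2z|\le2B\sqrt NH^2,\qquad|\partial_s^3z|\le5BNH^3 .$$
At the next layer, $\partial_s^jh=W\partial_s^jz+j\,\xi\,\partial_s^{j-1}z$, where $W$ and $\xi$ denote the relevant blocks. So the hypothesis holds there with $3B^2H$ in place of $H$.

It therefore holds for the output with $H=(3B^2)^{L+1}$. Each residual has norm at most $2H$, which gives the bound on $\mathcal L$. The first three derivatives of $\mathcal L$ along the line are at most $5nNH^4$. By (3.2), those of $\Psi$ are at most $C(1+|\Delta|)^3$. ∎
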